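\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis V}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\OO{{\mathcal O}}\def\LL{{\mathcal L}}
\def\a{\bm{a}}\def\e{\bm{e}}\def\uk{\mathbf{k}}\def\eps{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Densities for Weierstrass models with general weights]{Densities for Weierstrass models of elliptic curves with equal and general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of integral Weierstrass equations with square-free discriminant and all five coefficients at most $X$ in absolute value is $32\prod_p(1-2/p^2+1/p^3)X^5+O(X^{4+\eps})$. This settles the case of equal weights, left open by Cremona and Sadek, and the exponent~$4$ is best possible. We obtain the best possible exponent for an explicit cone of weights containing every non-decreasing weight vector, and a power saving on a larger cone. These results are unconditional. Assuming Vojta's truncated height inequality, we obtain the best possible exponent for all weights.

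The main step is to cover the thin set of cubics which arise from completing the square by boxes adapted to the size of the square divisor.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we count integral Weierstrass equations
\[
E_{\a}:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
with square-free discriminant $\Delta(\a)$ in boxes of many different shapes, including cubes. The local conditions are expressed in terms of lattices in Section~\ref{sec:local}, estimates for monic cubics are derived in Section~\ref{sec:cubics}, and the global results are deduced in Section~\ref{sec:global}.

Let $\uk=(k_1,k_2,k_3,k_4,k_6)$ be a vector of positive real \emph{weights}, with sum $k$ and least entry $k_0$, and let
\[
\B=\B_{\uk}(X)=\{\a\in\R^5\mid |a_i|\le X^{k_i}\text{ for all }i\}.
\]
The \emph{weighted density} of a subset of $\Z^5$ is the limit, as $X\to\infty$, of the proportion of $\B\cap\Z^5$ which it occupies. For $\uk=(1,2,3,4,6)$, Cremona and Sadek \cite[Theorem~1.1]{CS} found the densities of minimal equations, of minimal semistable equations, and of equations with square-free discriminant, the last being
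\[
\rho=\prod_p\left(1-\frac2{p^2}+\frac1{p^3}\right).
\]
They observed that the weights matter only in the last case. There the proof needs $\Delta\ll X^{2k_6}$ on $\B$, and in the remark after \cite[Theorem~4.6]{CS} they leave open whether the result is true for equal weights. With equal weights, $\Delta$ is typically of size $X^7$, while each variable has range only $X$.

Our main result is as follows. Its first two parts are elementary, and the substance lies in the third.

\begin{thm}\label{thm:main}
For each $\eps>0$, the number of $\a\in\B_{\uk}(X)\cap\Z^5$ for which $E_{\a}$ has one of the following properties is
\begin{equation}\label{eq:main}
32\,c\,X^{k}+O(X^{k-k_0+\eps}),
\end{equation}
with $c$ as indicated:
\begin{itemize}
\item globally minimal: $c=1/\zeta(10)$;
\item minimal and semistable, with good reduction on a given finite (possibly empty) set $S$ of primes: $c=\zeta(2)^{-1}\prod_{p\in S}p/(p+1)$;
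\item square-free discriminant: $c=\rho$, provided that
\begin{equation}\label{eq:cone}
k_1\le k_2,\qquad k_3\le k_6,\qquad \max(2k_1,k_2)\le\max(2k_3,k_6).
\end{equation}
\end{itemize}
In the last case the error is not $o(X^{k-k_0})$.
\end{thm}

Condition \eqref{eq:cone} does not involve $k_4$, and it holds for every non-decreasing weight vector. Thus the number of equations with square-free discriminant is
\[
32\rho X^5+O(X^{4+\eps})\quad\text{for }\uk=(1,1,1,1,1),
\]
and $32\rho X^{16}+O(X^{15+\eps})$ for $\uk=(1,2,3,4,6)$.

If we ask only for some power saving, more weights are allowed. Write $t_+=\max(t,0)$, and let $\deg_{\uk}\Delta$ be the degree of $\Delta$ when $a_i$ is given degree $k_i$.

\begin{thm}\label{thm:wide}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $2k_1\le\max(k_2,2k_3,k_6)$ and $(k_1-k_2)_++(k_3-k_6)_+<k_4$;
\item[(b)] $\deg_{\uk}\Delta<k_2+k_4+2\max(k_2,k_4,k_6)$.
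\end{enumerate}
Then for some $\delta>0$ the number of $\a\in\B_{\uk}(X)\cap\Z^5$ with $\Delta(\a)$ square-free is $32\rho X^k+O(X^{k-\delta})$. Moreover, the equations defining elliptic curves with square-free minimal discriminant have weighted density $\zeta(10)\rho$.
\end{thm}

Case (a) includes \eqref{eq:cone}, and permits arbitrary $k_2,k_4,k_6$ once $k_1$ and $k_3$ are small enough. Case (b) includes all weights for which $\Delta\ll X^{2k_6}$.

We have not been able to treat all weights unconditionally. When $k_1$ is far larger than the other weights, for example, one faces square-free values of a sextic in $a_1$ with very little averaging over its coefficients. The remaining weights can be handled using Vojta's truncated height inequality for rational points, stated as Hypothesis~V in subsection~\ref{sub:vojta}.

\begin{thm}\label{thm:all}
Assume Hypothesis V. Then Theorem~\ref{thm:main} and the conclusions of Theorem~\ref{thm:wide} hold for every weight vector.
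\end{thm}

A proof of this inequality was announced by OpenAI in December 2026; see \cite[Theorem~2.2]{JOP} for the statement and \cite[\S1.6]{BS} for its status. We treat it as a hypothesis, and use it only for Theorem~\ref{thm:all}.

\subsection{Related work}
For heights with respect to which the discriminant is isobaric, square-free discriminants were counted by Baier and Browning \cite{BB} for short Weierstrass equations (see also \cite{Baier}), by Bhargava, Shankar and Wang \cite{BSW} for monic polynomials, and by Oller \cite{Oller} for ADE families over number fields. For $y^2=x^3+Ax+B$ with equal weights on $A$ and $B$, an argument of Bhargava is sketched in \cite[\S3.3]{CS}, and Janbazi \cite[Theorem~5.2]{Jan} has proved a uniformity estimate. Long equations with equal weights present a further difficulty. Completing the square turns them into about $X^5$ cubics lying near a quadric cone inside a cube of volume about $X^6$, so a density theorem for that cube says nothing about them.

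For general polynomials, square-free values were studied under the $abc$ conjecture by Granville \cite{Gran} and Poonen \cite{Poonen}; the latter uses a weaker notion of density than ours. A fixed irreducible quartic in one variable has recently been treated without that conjecture in \cite{OAI}.

Several of our tools are borrowed. The distinction between strong and weak divisibility by $p^2$ is from \cite{Bh,BSW}, and Proposition~\ref{prop:mixed} is a form of the Ekedahl Sieve \cite{Ek}. Symmetric squares of plane lattices were used by Elkies \cite[\S4.2]{Elkies} to study small values of $x^3-y^2$. Counting cubics of large index through the rings which they generate is a method of Shankar, Shankar and Wang \cite{SSW}, and is close to Bhargava's argument mentioned above. The application of a height inequality to many nearby points at once, in the proof of Theorem~\ref{thm:all}, follows Granville \cite{Gran} and Jeong, Oh and Park \cite[\S2]{JOP}. The main new ingredients are Proposition~\ref{prop:middle}, which is uniform in the position and shape of the box, and the covering argument in Proposition~\ref{prop:three}.

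\section{Local conditions and lattices}\label{sec:local}

\subsection{Weierstrass equations and monic cubics}
By a \emph{cubic} we mean a polynomial $g=x^3+g_2x^2+g_4x+g_6$, with integer coefficients unless otherwise stated. Set
\[
I(g)=g_2^2-3g_4,\qquad J(g)=-2g_2^3+9g_2g_4-27g_6.
\]
With the usual $b_2=a_1^2+4a_2$, $b_4=a_1a_3+2a_4$ and $b_6=a_3^2+4a_6$, we attach to $\a$ the cubic
\[
g_{\a}=x^3+b_2x^2+8b_4x+16b_6,
\]
which has $I=c_4$, $J=2c_6$ and discriminant $2^8\Delta(\a)$.

We identify $\Z^3$ with the integer polynomials of degree at most~$2$. For integers $m\ge1$ and $r$, define
\begin{align*}
\Gamma(m,r)&=\Z(x-r)+\Z m,\\
\Lambda(m,r)&=\Z(x-r)^2+\Z m(x-r)+\Z m^2,\\
V(m,r)&=(x-r)^3+\Lambda(m,r)=\{g:\ m\mid g'(r),\ m^2\mid g(r)\}.
\end{align*}
These depend only on $r$ modulo $m$. The lattice $\Lambda(m,r)$ is the symmetric square of $\Gamma(m,r)$: if $\ell_1,\ell_2$ is any basis of the latter, then $\ell_1^2,\ell_1\ell_2,\ell_2^2$ is a basis of the former.

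For a prime $p\ge5$, let $V_p=\bigcup_rV(p,r)$, and let $S_p$ be the set of cubics with a triple root modulo~$p$. When $\disc g\ne0$, let $s(g)$ be the product of the primes $p\ge5$ with $g\in S_p$, and $w(g)$ the product of those with $g\in V_p\setminus S_p$. Write $w(\a)=w(g_{\a})$. For square-free $m$ put
\[
\sigma(m)=\prod_{p\mid m}\left(\frac2{p^2}-\frac1{p^3}\right).
\]

\begin{lem}\label{lem:local}
Let $p\ge5$.
\begin{enumerate}
\item We have $p^2\mid\disc g$ if and only if $g\in V_p\cup S_p$.
\item The sets $V_p$, $S_p$ and $V_p\cap S_p$ are disjoint unions, over $r$ modulo $p$, of cosets of $\Lambda(p,r)$, $p\Z^3$ and $\Lambda(p,r)\cap p\Z^3$ respectively. Their densities are $p^{-2}$, $p^{-2}$ and $p^{-3}$.
\item If $\disc g\ne0$, then $w(g)$ divides the index of $\Z[x]/(g)$ in the maximal order of $\Q[x]/(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p\mid\disc g$ then $g$ has a unique multiple root $r$ modulo~$p$. After translating it to $0$ we have $p\mid g_4,g_6$, and $\disc g\equiv-4g_2^3g_6\pmod{p^2}$. Now $g\in S_p$ means $p\mid g_2$, while $g\in V_p$ means $p^2\mid g_6$. This gives (1) and (2). If $g\in V(p,r)$ then $g\in(p,x-r)^2$, so $\Z[x]/(g)$ is not regular at $(p,x-r)$, and hence is not maximal at~$p$.
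\end{proof}

\subsection{Lattice points in boxes}
Let $L_2,L_6>0$ and $L_4=(L_2L_6)^{1/2}$. An \emph{$(L_2,L_6)$-box} is a set of real cubics defined by restricting each $g_i$ to an interval of length $O(L_i)$, in any position. An $(L,L)$-box is called an \emph{$L$-cube}. Give the linear polynomials the norm
\[
\|ux+v\|^2=u^2/L_2+v^2/L_6,
\]
and choose a reduced basis $\ell_1,\ell_2$ of $\Gamma(m,r)$, with $\ell_1$ a shortest vector. Put
\[
N_1=\|\ell_1\|^{-2},\qquad N_2=\|\ell_1\|^{-1}\|\ell_2\|^{-1},\qquad N_3=\|\ell_2\|^{-2}.
\]
Then $N_1\ge N_2\ge N_3$ and $N_1N_3=N_2^2$. Also $N_2\asymp L_4/m$, since $\Gamma(m,r)$ has covolume $m/L_4$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item If $(x-r)^3+n_1\ell_1^2+n_2\ell_1\ell_2+n_3\ell_2^2$ ranges over an $(L_2,L_6)$-box, then each $n_i\in\R$ stays in an interval of length $O(N_i)$.
\item Let $\Omega$ be a convex subset of such a box, let $e\ge1$ be an integer, and let $\Lambda'$ have finite index in $e\Lambda(m,r)$. The number of cubics in $\Omega$ lying in a given coset of $\Lambda'$ is
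\[
\vol(\Omega)/[\Z^3:\Lambda']+O\bigl((1+N_1/e)(1+N_2/e)\bigr).
\]
\item If $L_2=L_6=L$, then $\sum_{r\bmod m}N_1\ll L\log^2(2m)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The angle between $\ell_1$ and $\ell_2$ lies in $[\pi/3,2\pi/3]$. Hence the unit vectors $L_2^{1/2}x$ and $L_6^{1/2}$ are combinations of the $\ell_i/\|\ell_i\|$ with bounded coefficients. Taking products gives the required bounds for the coordinates of $L_2x^2$, $L_4x$ and $L_6$.

(2) Let $f_1,f_2,f_3$ be $e\ell_1^2,e\ell_1\ell_2,e\ell_2^2$. Then $\Lambda'$ has a basis $f_i'=d_if_i+\sum_{j<i}c_{ij}f_j$ with $0\le c_{ij}<d_j$. The coordinates $t_i$ and $t_i'$ of a vector in these two bases satisfy $|t_i'|\le|t_i|+\sum_{j>i}|t_j'|$. So, by (1), each $t_i'$ varies by $O(N_i/e)$ on $\Omega$. Now use Davenport's lemma \cite{Dav}: the number of integer points in a bounded convex set differs from its volume by $O(1+v)$, where $v$ is the greatest volume of a projection to a proper coordinate subspace.

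(3) Here $\ell_1=ux+v$ has $0<u^2+v^2\le2m/\sqrt3$, and $N_1=L/(u^2+v^2)$. We have $ux+v\in\Gamma(m,r)$ exactly when $m\mid ur+v$. This has $d=\gcd(u,m)$ solutions $r$ if $d\mid v$, and none otherwise. Writing $(u,v)=d(u',v')$, the sum is therefore $\ll L\sum_{d\mid m}d^{-1}\log(2m)$.
\end{proof}

\section{General results on monic cubics in boxes}\label{sec:cubics}
From now on $X$ is large, and $F\lesssim G$ means that $F\ll_\eps X^\eps G$ for every $\eps>0$. In this section the coefficients of all cubics are bounded by a fixed power of $X$, as are all the positive parameters and their inverses. A non-zero integer of this size has $\lesssim1$ divisors.

\subsection{Square divisors I: small moduli}
\begin{prop}\label{prop:small}
Let $\Omega$ be a convex subset of an $L$-cube, and fix a coset of a sublattice of index $\nu$ in $\Z^3$. For square-free $m$ coprime to $6\nu$, the number of cubics $g\in\Omega$ in this coset with $m^2\mid\disc g$ is
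\[
\sigma(m)\vol(\Omega)/\nu+O\bigl(X^\eps(m+L^2/m)\bigr).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:local}, the condition has indicator function $\prod_{p\mid m}(1_{V_p}+1_{S_p}-1_{V_p\cap S_p})$, which expands into $\lesssim1$ terms. In a given term write $m=em'$, where $m'$ is the product of the primes at which $1_{V_p}$ is chosen. By the Chinese Remainder Theorem, this term counts the points in one coset of a sublattice of $e\Lambda(m',r)$ for each $r$ modulo~$m$. By Lemma~\ref{lem:lattice}(2) and (3), replacing these counts by volumes causes a total error $\lesssim(m+L)(1+L/m)$. The volumes add up to the stated main term.
\end{proof}

The next result allows us to disregard $s(g)$ when we come to large moduli.

\begin{prop}\label{prop:mixed}
An $L$-cube contains $\lesssim L^2$ cubics with $\disc g\ne0$ and $w(g)\le L<s(g)w(g)$.
\end{prop}
\begin{proof}
Fix $m=w(g)\le L$ and $r$ modulo $m$ with $g\in V(m,r)$, and use the coordinates $n_i$ of Lemma~\ref{lem:lattice}. We have $N_2\asymp L/m\ge1$ and $s(g)\gg N_2$. Write $\ell_1=ux+v$. If $m>1$ then $u\ne0$, since $u^2+v^2<m^2$; if $m=1$ we choose $\ell_1=x$. Put $z=-v/u$, and consider the integer
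\[
R=\bigl(u^2g'(z)\bigr)^3-27\bigl(u^3g(z)\bigr)^2.
\]
If $g\equiv(x-t)^3\pmod p$, then $u^2g'(z)\equiv3(v+ut)^2$ and $u^3g(z)\equiv-(v+ut)^3$. Hence $s(g)\mid R$.

Fix $n_3$. Then $g(z)$ is fixed, while $g'(z)$ is independent of $n_1$ and is linear in $n_2$ with slope $u\ell_2(z)\ne0$. So $R=0$ for at most three values of $n_2$, and these account for $O(N_1)$ cubics.

For each of the other $O(N_2)$ values of $n_2$, there are $\lesssim1$ possibilities for $s=s(g)$. A prime $p\mid s$ does not divide $m$, so $\ell_1\not\equiv0\pmod p$. As $n_1$ varies, $g$ therefore traces a line modulo $p$, which meets the twisted cubic $\{(x-t)^3\}$ at most three times. Thus $n_1$ lies in $\lesssim1$ classes modulo $s$, and takes $\lesssim N_1/N_2$ values.

Summing over $n_3$, we find $\lesssim N_1(1+N_3)=N_1+N_2^2$ cubics. By Lemma~\ref{lem:lattice}(3) the sum over $r$ is $\lesssim L+L^2/m$, and it remains to sum over $m\le L$.
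\end{proof}

\subsection{Square divisors II: moduli comparable with the box}
\begin{prop}\label{prop:middle}
Let $M\ge1$ and $L_2L_6=M^2$. An $(L_2,L_6)$-box contains $\lesssim(1+L_2)(1+L_6)$ cubics with $g_6\disc g\ne0$ and $M<w(g)\le2M$.
\end{prop}
\begin{proof}
Each such cubic lies in some $V(m,r)$ with $M<m\le2M$. Now $N_2\asymp1$, so by Lemma~\ref{lem:lattice}(1) the box contains $O(N_1)$ elements of $V(m,r)$. We divide the pairs $(m,r)$ into three classes, according to the form of $\ell_1=ux+v$.

If $u=0$, then $\ell_1=\pm m$ and $N_1=L_6/m^2$. There are $O(M^2)$ pairs, so these contribute $O(L_6)$.

For $\lambda>0$, there are at most $4\lambda^2M$ polynomials $ux+v$ with $uv\ne0$ and norm at most $\lambda$. Each belongs to $\Gamma(m,r)$ for at most $\sum_{m\le2M}\gcd(u,m)\lesssim M$ pairs. So the pairs with $uv\ne0$ and $\lambda/2<\|\ell_1\|\le\lambda$ contribute $\lesssim M^2=L_2L_6$. Only $O(\log X)$ dyadic values of $\lambda$ occur.

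If $v=0$, then $|u|=m/d$, where $d=\gcd(m,r)$. Since $V(m,r)\subseteq V(d,0)$, we have $d^2\mid g_6$. There are $O(1+L_6)$ possible non-zero values of $g_6$, so $\lesssim1+L_6$ values of $d$ contribute. Given $d$ and $|u|$, there are at most $|u|$ pairs $(m,r)$, each with $N_1=L_2/u^2$. The contribution is $\lesssim(1+L_6)L_2\sum_{u\le2M}1/u$.
\end{proof}

\subsection{Square divisors III: large moduli}
We will use the fact that, for all $Y>0$, there are $O(Y)$ \'etale cubic $\Q$-algebras $K$ with discriminant $|d_K|\le Y$. For fields this follows from the theorem of Davenport and Heilbronn \cite{DH}, and the other algebras are determined by their discriminants.

Call $g(x)$ and $g(x+r)$ \emph{equivalent} for $r\in\Z$, and let $H(g)$ be the greatest distance between two complex roots of $g$. The quantities $H$, $I$, $J$, $\disc$ and $w$ depend only on the equivalence class.

\begin{lem}\label{lem:classes}
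The number of classes of cubics with
\[
H\le H(g)<2H,\quad 0<|\disc g|\le D,\quad |I(g)|\le C_4,\quad |J(g)|\le C_6,\quad w(g)>M
\]
is $\ll D/M^2+\min(D/H,\,C_4C_6)/M$.
\end{lem}
\begin{proof}
We may assume that such a cubic exists, and that $D\ll H^6$. Let $\xi_1,\xi_2,\xi_3$ be its roots and $\omega=e^{2\pi i/3}$. Consider the following eight linear forms in the roots:
\begin{itemize}
\item the three forms $\xi_i-\xi_j$ with $i<j$, whose product is $\pm\sqrt{\disc g}$;
\item the two forms $\xi_1+\omega^{\pm1}\xi_2+\omega^{\mp1}\xi_3$, whose product is $I(g)$;
\item the three forms $3\xi_i-\xi_1-\xi_2-\xi_3$, whose product is $J(g)$.
\end{itemize}
Any two are a basis for the dual of $\C^3/\C(1,1,1)$, so all except possibly the smallest have modulus $\asymp H$. Hence the smallest is $O(\eta)$, where
\[
\eta=\min(D^{1/2}/H^2,\ C_4/H,\ C_6/H^2).
\]
It also follows that $C_4\gg H^2$ or $C_6\gg H^3$, and so
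\begin{equation}\label{eq:eta}
\eta HD^{1/2}\ll\min(D/H,\,C_4C_6).
\end{equation}

Let $\OO$ be the maximal order of $K=\Q[x]/(g)$, and $\xi$ the image of $x$. Write $\xi=e\xi'+c$, with integers $e\ge1$ and $c$, and with $\xi'$ primitive in $\OO/\Z$. As $g\equiv(x-c)^3\pmod e$, the integers $e$ and $w(g)$ are coprime. By Lemma~\ref{lem:local}(3), $e^3w(g)$ divides $[\OO:\Z[\xi]]$, whence
\[
|d_K|\le Y_e:=D/(e^6M^2).
\]

The lattice $\OO/\Z$ has covolume $\asymp|d_K|^{1/2}$ in the plane $(K\otimes\R)/\R$, and $\xi'$ lies in one of eight symmetric convex sets of area $O(\eta H/e^2)$. Each of these contains $O(1+\eta He^{-2}|d_K|^{-1/2})$ primitive vectors. Indeed, either its lattice points are collinear, and at most two are primitive, or their number is bounded by a constant times the area divided by the covolume.

Summing over $K$ gives $O(Y_e+\eta He^{-2}Y_e^{1/2})$ classes. Now sum over $e$ and apply \eqref{eq:eta}.
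\end{proof}

\begin{prop}\label{prop:large}
Let $B_2,B_4,B_6\ge1$ with $B_4^2\ge B_2B_6$. The number of cubics with $g_i\ll B_i$ for each $i$, $\disc g\ne0$ and $w(g)>M$ is
\[
\lesssim B_4(B_4+B_6)\left(\frac{B_2}M+\frac{B_2^2+B_4}{M^2}\right).
\]
\end{prop}
\begin{proof}
At the cost of a factor $O(\log^2X)$, we may suppose that $H\le H(g)<2H$ and $|\disc g|\asymp H^2Q^2$ for given $H$ and $Q$. Then $|g'(\xi_i)|\gg Q$ at each root. If $\xi_i$ is the root nearest to $r$, then $|g(r)|\ge|r-\xi_i||g'(\xi_i)|/4$. The cubic $g(x+r)$ has constant term $g(r)$, and its coefficient of $x^2$ is $g_2+3r$. So each class has
\[
\ll\min(B_2,\,1+B_6/Q)
\]
members within the given bounds. Let $C$ be a large constant. We apply Lemma~\ref{lem:classes} in three cases.

Suppose that $H\le CB_2$. Then the roots are $O(B_2)$. Number them so that $|\xi_1|\le|\xi_2|\le|\xi_3|$. If $|\xi_1|\le|\xi_2|/4$ then $|\xi_2\xi_3|\le2|g_4|$, and otherwise $|\xi_2\xi_3|^2\le4|\xi_3g_6|\ll B_2B_6$. Either way $Q\ll|g'(\xi_1)|\ll|\xi_2\xi_3|\ll B_4$. The number of cubics is
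\[
\ll\left(1+\frac{B_6}Q\right)\left(\frac{H^2Q^2}{M^2}+\frac{HQ^2}M\right)\ll B_4(B_4+B_6)\left(\frac{B_2^2}{M^2}+\frac{B_2}M\right).
\]

Suppose next that $CB_2<H\le CB_6^{1/3}$. Then $B_2^2\le(B_2B_6)^{1/2}\le B_4$, so $I\ll B_4$, $J\ll B_6$ and $\disc g\ll B_6^2$. The number of cubics is
\[
\ll B_2\left(\frac{B_6^2}{M^2}+\frac{B_4B_6}M\right)\le B_4B_6\left(\frac{B_4}{M^2}+\frac{B_2}M\right).
\]

Finally, suppose that $H>C\max(B_2,B_6^{1/3})$. The coefficients of $x^2$ and $1$ in $g(Hx)/H^3$ are $O(1/C)$. For large $C$ this forces $|g_4|\asymp H^2$ and $|\disc g|\asymp H^6$. Thus $Q\asymp H^2\ll B_4$, $I\ll H^2$ and $J\ll B_2H^2+B_6$. The number of cubics is
\[
\ll\min\left(B_2,1+\frac{B_6}{H^2}\right)\left(\frac{H^6}{M^2}+\frac{B_2H^4+B_6H^2}M\right)\ll H^2(H^2+B_6)\left(\frac{H^2}{M^2}+\frac{B_2}M\right),
\]
which is again acceptable.
\end{proof}

\section{Global densities for Weierstrass equations}\label{sec:global}
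Fix $\uk$, and write
\[
A_i=X^{k_i},\qquad N=X^k,\qquad L=X^{k_0}.
\]
Our target for the error term is thus $X^\eps N/L$. A fixed non-zero polynomial has $O(N/L)$ integer zeros in $\B$, so these may be discarded when convenient.

\subsection{Minimal and semistable equations}
We prove the first two parts of Theorem~\ref{thm:main}. Let $q=(6\prod_{p\in S}p)^6$, with $S$ empty for the first part. By \cite[Propositions~2.1--2.3]{CS}, the conditions that an equation be minimal at $p$, minimal and semistable at $p$, or non-singular modulo $p$ are congruences modulo $p^6$, of densities $1-p^{-10}$, $1-p^{-2}$ and $1-p^{-1}$. For $p\nmid q$ we must exclude the $\a$ with $p^i\mid c_4$ and $p^j\mid c_6$, where $(i,j)=(4,6)$ in the first part and $(1,1)$ in the second.

Now $c_4$ is independent of $a_6$ and linear in $a_4$ with slope $-48$, and $c_6$ is linear in $a_6$ with slope $-864$. So, for $d$ coprime to $q$, each residue class modulo $q$ contains
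\[
32Nq^{-5}d^{-i-j}+O\bigl(N/(Ld)+N/L^2\bigr)
\]
points of $\B$ with $d^i\mid c_4$ and $d^j\mid c_6$. Multiplying by $\mu(d)$ and summing over $d\le L$ and over the permitted classes gives \eqref{eq:main}.

This truncated sum miscounts $\a$ only if $c_4$ and $c_6$ have a common divisor $d>L$ coprime to $q$. There are $\lesssim N/L$ such $\a$: for given $a_1,\dots,a_4$ with $c_4\ne0$, there are $\lesssim1$ choices of $d$, each allowing $O(A_6/L)$ values of $a_6$. Each such $\a$ causes an error $\lesssim1$, apart from the $O(N/L^2)$ points with $c_4=c_6=0$, each of which causes an error $O(L)$. \qed

\subsection{Square-free discriminants I: reduction to a tail estimate}
Define
\[
T=\#\{\a\in\B\cap\Z^5\mid\Delta(\a)\ne0,\ w(\a)>L\}.
\]

\begin{prop}\label{prop:reduce}
Fix a positive multiple $q$ of $6$, and let $\Omega\subseteq\B$ be convex. The number of $\a\in\Omega$ in a given residue class modulo $q$ such that $p^2\nmid\Delta(\a)$ for all $p\nmid q$ is
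\[
q^{-5}\vol(\Omega)\prod_{p\nmid q}(1-\sigma(p))+O\bigl(X^\eps(N/L+T)\bigr).
\]
\end{prop}
\begin{proof}
For each pair $(a_1,a_3)$, cut the range of $(a_2,a_4,a_6)$ into cubes of side $L$. This gives $O(N/L^3)$ pieces. The map $\a\mapsto g_{\a}$ embeds each piece in an $L$-cube, and takes the residue class to a coset of a lattice of index $2^{12}q^3$. The volumes of the slices of $\Omega$, summed over the pairs $(a_1,a_3)$ in the given class, add up to $q^{-2}\vol(\Omega)+O(N/L)$, by Davenport's lemma in the $(a_1,a_3)$-plane. Hence Proposition~\ref{prop:small} shows that
\[
\sum_{\a}\ \sum_{\substack{m\le L,\ \gcd(m,q)=1\\ m^2\mid\Delta(\a)}}\mu(m)
\]
equals the stated main term with an error $\lesssim N/L$.

If $\Delta(\a)\ne0$, the inner sum is the required indicator function unless $s(g_{\a})w(g_{\a})>L$, and it is always $\lesssim1$. By Proposition~\ref{prop:mixed} there are $\lesssim N/L+T$ exceptions.

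If $\Delta(\a)=0$, the inner sum is $O(L)$. Proposition~\ref{prop:small}, with $m$ a prime between $L$ and $2L$, shows that each piece contains $\lesssim L$ such points. They therefore contribute $\lesssim N/L$.
\end{proof}

The density of $p^2\mid\Delta$ is $\sigma(p)$ also for $p=2,3$, by \cite[\S4.4]{CS}. Taking $q=36$, the number of integer points of $\Omega$ with square-free discriminant is therefore
\begin{equation}\label{eq:reduced}
\rho\vol(\Omega)+O\bigl(X^\eps(N/L+T)\bigr).
\end{equation}

\subsection{Square-free discriminants II: three bounds for the tail}
Discard the points with $a_1a_3b_6\Delta=0$. The rest of $\B\cap\Z^5$ is the union of $O(\log^2X)$ sets $\A$, on each of which $a_1$ and $a_3$ have fixed signs and
\[
\alpha\le|a_1|<2\alpha,\qquad\gamma\le|a_3|<2\gamma,
\]
where $1\le\alpha\le A_1$ and $1\le\gamma\le A_3$. Fix one such set, and put
\begin{gather*}
B_2=\max(\alpha^2,A_2),\quad B_6=\max(\gamma^2,A_6),\quad P=B_2B_6,\quad B_4=\max(A_4,P^{1/2}),\\
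n=\alpha\gamma\max(\alpha,A_2)\max(\gamma,A_6)/P,\qquad \kappa=A_1A_3/(\alpha\gamma)\ge1.
\end{gather*}
Let $T(M,M')$ be the number of $\a\in\A$ with $M<w(\a)\le M'$.

\begin{prop}\label{prop:three}
For $1\le M\le X^{O(1)}$ and $j\in\{2,4,6\}$ we have
\begin{align}
T(L,M)&\lesssim\frac N\kappa\left(\frac1L+\frac M{A_j}\right),\label{eq:T1}\\
T(M,2M)&\lesssim n(P+M^2)\left(1+\frac{A_4}M\right),\label{eq:T2}\\
T(M,\infty)&\lesssim n\frac{B_4}M(B_2B_4+P)\left(1+\frac{B_2}M\right)+n\frac{B_4^2}{M^2}(B_4+B_6).\label{eq:T3}
\end{align}
\end{prop}
\begin{proof}
We begin with \eqref{eq:T2} and \eqref{eq:T3}. Call a set of pairs $(a_1,a_2)$ a \emph{chain} if $b_2$ is injective on it and $|a_1|$ is a non-decreasing function of $b_2$. The pairs occurring in $\A$ can be divided into $O(\alpha\max(\alpha,A_2)/B_2)$ chains. If $A_2\ge\alpha^2$, we simply fix $a_1$. Otherwise we restrict $a_2$ to one of $O(1+A_2/\alpha)$ intervals of length $\alpha/2$; this gives a chain because distinct values of $a_1^2$ differ by more than $2\alpha$.

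Divide the pairs $(a_3,a_6)$ into chains in the same way, using $b_6$. There are $O(n)$ choices of the two chains, and for each choice the map $\a\mapsto g_{\a}$ is injective. As $\alpha\gamma\le P^{1/2}$, the coefficients of $g_{\a}$ satisfy $g_i\ll B_i$. Hence \eqref{eq:T3} follows from Proposition~\ref{prop:large} on rearranging.

For \eqref{eq:T2}, put $t=M/P^{1/2}$, $L_2=tB_2$ and $L_6=tB_6$, so that $L_2L_6=M^2$. Cut each chain of pairs $(a_1,a_2)$ into \emph{cells} on which both $\lfloor|a_1|/(t\alpha)\rfloor$ and $\lfloor b_2/L_2\rfloor$ are constant. Both quantities are monotonic along the chain, so the number $c$ of non-empty cells is $O(1+1/t)$. It is also $O(B_2)$, as $b_2$ is injective. Therefore
\[
c\,(1+L_2)\ll(1+t)B_2.
\]
Treat the chains of pairs $(a_3,a_6)$ likewise.

Once a cell of each kind is fixed, $a_1a_3$ varies by $O(t\alpha\gamma)=O(M)$. So the cubics $g_{\a}$ lie in a union of $O(1+A_4/M)$ $(L_2,L_6)$-boxes. Applying Proposition~\ref{prop:middle} to each box gives
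\[
T(M,2M)\lesssim n(1+t)^2B_2B_6(1+A_4/M),
\]
which is \eqref{eq:T2}.

For \eqref{eq:T1}, it is enough to count the $\a$ with $U<w(\a)\le2U$, where $L\le U\le M$. Let $g=g_{\a}\in V(p,r)$ with $p\ge5$. Then $r$ is a root modulo $p$ of each of
\[
g'=3x^2+2g_2x+g_4,\quad xg'-g=2x^3+g_2x^2-g_6,\quad xg'-2g=x^3-g_4x-2g_6.
\]
So if all coordinates but $a_j$ are fixed, there are at most three choices of $r$. For each of them, $p^2\mid g(r)$ determines $a_j$ modulo $p^2$, provided that $j=6$ or $p\nmid r$. For $j=6$ this leaves $\lesssim\sum_{U<m\le2U}(1+A_6/m^2)\ll U+A_6/U$ values of $a_6$, as required.

For $j=2,4$, fix $a_1,a_3,a_6$ and write $w(\a)=dm$, where $d$ is the product of the primes $p\mid w(\a)$ for which $p\mid r$. Then $d\le2U$, and $d$ divides both $g_4$ and $g_6\ne0$. So there are $\lesssim1$ choices of $d$, each of which fixes $a_4$ modulo~$d$. Sum over $U/d<m\le2U/d$. For $j=4$ we obtain, for each $a_2$, a total of $\lesssim\sum_m(1+A_4/(dm^2))\ll U+A_4/U$ values of $a_4$. For $j=2$ the number of pairs $(a_2,a_4)$ is
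\[
\lesssim\left(1+\frac{A_4}d\right)\left(\frac Ud+\frac{A_2d}U\right)\ll A_4U+A_2+\frac{A_2A_4}U.
\]
Both bounds suffice, since $A_4\ge L$ and $U\ge L$.
\end{proof}

\begin{rmk}
For equal weights and $\alpha\asymp\gamma\asymp X$, we have $n\asymp1$ and each $B_i\asymp X^2$. Then \eqref{eq:T2} gives the bound $X^{4+\eps}$ for $X\le M\le X^2$, and \eqref{eq:T3} gives the same bound for $M\ge X^2$.
\end{rmk}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:wide}}
Put $\beta=\max(2k_3,k_6)$. Since $A_3/\gamma\le\kappa$, we always have
\begin{equation}\label{eq:beta}
X^\beta\le\kappa^2B_6.
\end{equation}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:cone}. By \eqref{eq:reduced}, the asymptotic formula will follow if $T(L,\infty)\lesssim N/L$ for each set $\A$. The first two inequalities in \eqref{eq:cone} give $nP=\alpha\gamma A_2A_6$, so
\[
N/L=nZ,\qquad\text{where}\quad Z=\kappa PA_4/L\ge\kappa P.
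\]
From $P\ge A_2A_6$, from $P\ge\alpha^2\gamma^2$, and from \eqref{eq:beta} together with the last inequality in \eqref{eq:cone}, we obtain respectively
\begin{equation}\label{eq:facts}
L\le P^{1/2},\qquad L^2\le\kappa P^{1/2},\qquad B_2\le\kappa P^{1/2}.
\end{equation}
Let $Y=\kappa P^{1/2}B_4=\max(\kappa P,\kappa P^{1/2}A_4)$. Then $Y\le Z$ and $B_2B_4+P\le2Y$, so \eqref{eq:T3} yields
\begin{equation}\label{eq:T4}
\frac{T(M,\infty)}n\lesssim\frac{B_4Y}M+\frac{Y^2}{M^2}+\frac{B_4^2}{M^2}(B_4+B_6).
\end{equation}

If $Z\ge A_4^2$, take $M=Z^{1/2}\ge B_4$. Each term on the right of \eqref{eq:T4} is then $O(Z)$. Summing \eqref{eq:T2} over dyadic ranges gives
\[
T(L,M)\lesssim n(P+PA_4/L+M^2+A_4M)\ll nZ.
\]

If $Z<A_4^2$, then $A_4>\kappa P/L$. By \eqref{eq:facts} this implies $B_4=A_4$ and $L^3\le\kappa A_4$. Take $M=\kappa A_4/L$. Then \eqref{eq:T1} with $j=4$ gives $T(L,M)\lesssim N/L$, while the right side of \eqref{eq:T4} is
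\[
\ll LP^{1/2}A_4+L^2P+L^2A_4=Z\left(\frac{L^2}{\kappa P^{1/2}}+\frac{L^3}{\kappa A_4}+\frac{L^3}{\kappa P}\right)\le3Z.
\]
This proves \eqref{eq:main}.

For the last assertion, choose $i$ with $k_i=k_0$, and let $\Omega$ be given by $L/2\le a_i\le L$ and $|a_j|\le2^{-k_j/k_0}A_j$ for $j\ne i$. By \eqref{eq:reduced} it contains $\gg N$ points with square-free discriminant, and $\gg N/L$ of these share the same value of $a_i$. They all enter $\B_{\uk}(X')$ at the same value $X'=a_i^{1/k_0}\asymp X$. The counting function therefore jumps by $\gg X'^{\,k-k_0}$ there, whereas the main term is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Let $A=\max(A_2,A_4,A_6)$. In each case we show that $T\lesssim N/L+NX^{-\delta}$ for some $\delta>0$; the first assertion then follows from \eqref{eq:reduced}.

(a) Put $\tau=(k_1-k_2)_++(k_3-k_6)_+$. If $2k_1\le k_2$ then $\tau<k_3<\beta$. Otherwise $2k_1\le\beta$, and $\tau<k_1+k_3\le\beta$. So
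\[
\delta=(\min(k_4,\beta)-\tau)/7
\]
is positive. Since $\#\A\ll N/\kappa$, we may assume that $\kappa\le X^\delta$. By the definition of $n$ we have $nPA_4\le NX^\tau$, and with \eqref{eq:beta} this gives
\begin{equation}\label{eq:slack}
n(P+B_2A_4)\ll NX^{-5\delta}.
\end{equation}

Take $M=\max(A,P^{1/2})X^{-\delta}$. Either $B_2=A_2$, or $k_2<2k_1\le\beta$, in which case $B_2\le\kappa P^{1/2}$ by \eqref{eq:beta}. Hence $B_2/M\le X^{2\delta}$, and also $B_4/M\le X^\delta$. Considering the two possible values of $B_4$, we get $B_2B_4^2/M\le X^{2\delta}(P+B_2A_4)$. Now \eqref{eq:T3} and \eqref{eq:slack} give
\[
T(M,\infty)\lesssim X^{4\delta}n(P+B_2A_4)\ll NX^{-\delta}.
\]
By \eqref{eq:T1}, $T(L,AX^{-\delta})\lesssim N/L+NX^{-\delta}$. The remaining range is empty unless $M=P^{1/2}X^{-\delta}$, and then \eqref{eq:T2} gives $T(AX^{-\delta},M)\lesssim nPX^\delta\ll NX^{-\delta}$.

(b) Let $3\delta$ be the difference between the two sides of the inequality in (b), and take $M=AX^{-\delta}\ge1$. By \eqref{eq:T1}, $T(L,M)\lesssim N/L+NX^{-\delta}$.

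To treat $w(\a)>M$, fix $a_1,a_3,a_6$. By Lemma~\ref{lem:local}(3), the algebra $K=\Q[x]/(g_{\a})$ has
\[
|d_K|\ll X^{\deg_{\uk}\Delta}/M^2=A_2A_4X^{-\delta},
\]
so there are $O(A_2A_4X^{-\delta})$ choices for $K$. The image $\xi$ of $x$ is an integer of $K$ of fixed norm $-16b_6\ne0$, so there are $\lesssim1$ choices for the ideal $(\xi)$. The logarithms of the absolute values of the conjugates of $\xi$ are $O(\log X)$. Now $K$ has $O(1)$ roots of unity, and by Northcott's theorem the non-zero vectors of its logarithmic unit lattice have length $\gg1$, uniformly in $K$. So each ideal has $O(\log^2X)$ generators of this size. As $\xi$ determines $a_2$ and $a_4$, we obtain $T(M,\infty)\lesssim NX^{-\delta}$.

It remains to consider minimal discriminants. By \cite[Proposition~3.4]{CS}, if sets $U_p\subseteq\Z_p^5$ have boundaries of measure zero, and the upper weighted density of $\bigcup_{p>y}(U_p\cap\Z^5)$ tends to zero as $y\to\infty$, then the integer points lying in no $U_p$ have density $\prod_p(1-\vol(U_p))$. Let $U_p$ be the set where $p^2$ divides the minimal discriminant. Proposition~\ref{prop:reduce}, with $q$ the product of the primes up to $y$, bounds the upper density in question by $\sum_{p>y}\sigma(p)$, which tends to zero. As in \cite[Theorem~4.6]{CS}, the local factors are $(1-\sigma(p))/(1-p^{-10})$, with product $\zeta(10)\rho$.
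\end{proof}

\subsection{Arbitrary weights}\label{sub:vojta}
Let $W$ be a smooth projective variety over $\Q$, with a model away from a finite set $\Sigma$ of primes. For an effective divisor $D$, a rational point $z\notin D$ and a prime $p\notin\Sigma$, let $i_p(D,z)$ be the intersection multiplicity at $p$ of the closures of $D$ and $z$. The following is the case of rational points over $\Q$ of \cite[Conjecture~2.3]{Vojta}.

\begin{hyp}
Let $D$ be a reduced normal crossings divisor on $W$, let $\LL$ be a big line bundle, and let $\eta>0$. For all $z\in W(\Q)$ outside a proper closed subset,
\[
h_{K_W+D}(z)\le\sum_{p\notin\Sigma}\min(1,i_p(D,z))\log p+\eta h_{\LL}(z)+O(1).
\]
\end{hyp}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The conditions on $\uk$ were used only to bound $T$, so it suffices to prove that $T\lesssim N/L$. Fix $0<\eps<1$ and an integer $r>4k/(\eps k_0)$, and put $U=L^{1-\eps}$ and $\e=(0,0,0,0,1)$.

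On affine space with coordinates $(\a,t_1,\dots,t_r)$, consider the polynomials $G_j=\Delta(\a+t_j\e)$. The invariant $c_4(\a+t_j\e)=c_4(\a)$ does not depend on $t_j$. From $1728\Delta=c_4^3-c_6^2$ we find that $\partial G_j/\partial t_j=c_6(\a+t_j\e)$, which is non-zero where $G_j=0$ and $c_4\ne0$. So $\prod G_j$ defines a reduced divisor with simple normal crossings on the open set $W^\circ=\{c_4\ne0\}$.

Embed the affine space in $W_0=(\mathbb P^1)^{5+r}$, with boundary $D_0$. By Hironaka's theorem there is a birational morphism $\pi:W\to W_0$, with $W$ smooth and projective, which is an isomorphism over $W^\circ$, and for which the reduced inverse image $D$ of $D_0\cup\{c_4\prod G_j=0\}$ has simple normal crossings. Write $D=D_1+D_2$, where $D_1$ is the reduced inverse image of $D_0$, and let $\LL=\pi^*\OO(1,\dots,1)$. Choose $\Sigma$ so that all of this extends over the primes outside $\Sigma$.

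The class of $K_{W_0}+D_0$ is $\OO(-1,\dots,-1)$, and logarithmic forms pull back to logarithmic forms. Hence $K_W+D_1+\LL$ has a section with no zeros on $W^\circ$, and there $h_{K_W+D_1}\ge-h_{\LL}-O(1)$.

Let $z\notin D$ have integer coordinates. Then $i_p(D_1,z)=0$ for $p\notin\Sigma$, so $h_{D_2}(z)\ge\sum_{p\notin\Sigma}i_p(D,z)\log p-O(1)$. Hypothesis~V with $\eta=\eps/2$ now gives
\[
\sum_{p\notin\Sigma}\bigl(i_p(D,z)-1\bigr)_+\log p\le(1+\eps/2)h_{\LL}(z)+O(1),
\]
unless $z$ is a zero of a fixed non-zero polynomial $\Phi(\a,t_1,\dots,t_r)$.

If $p\notin\Sigma$ divides exactly $l\ge1$ of the numbers $w(\a+t_j\e)$, then $p\nmid c_4$, and so $i_p(D,z)=\sum_jv_p(G_j)\ge2l\ge l+1$. Consequently, for $\a\in2\B$ and $0\le t_j\le U$ with $\Phi\ne0$,
\[
\prod_{j=1}^rw(\a+t_j\e)\ll(NU^r)^{1+\eps/2}\le N^2L^{r(1-\eps/2)}=o(L^r).
\]

Let $\Phi_0(\a)$ be a non-zero coefficient of $\Phi$, viewed as a polynomial in the $t_j$. For $\a\in2\B\cap\Z^5$, let $F(\a)$ be the set of integers $t\in[0,U]$ with $\Delta(\a+t\e)\ne0$ and $w(\a+t\e)>L$. If $X$ is large and $c_4(\a)\Phi_0(\a)\ne0$, we have shown that the non-zero polynomial $\Phi(\a,\cdot)$ vanishes on $F(\a)^r$. Hence $\#F(\a)\le\deg\Phi$. There are $O(N/L)$ other points $\a$, so
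\[
UT\le\sum_{\a\in2\B\cap\Z^5}\#F(\a)\ll N+UN/L.
\]
Thus $T\ll N/L^{1-\eps}$, as required.
\end{proof}

\end{document}
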